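\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\cont}{\mathsf{c}}
\newcommand{\pv}[1]{\ensuremath{\mathsf{#1}}}

\newtheorem{MyThm}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}[Lemma]{Proposition}

\begin{document}

\title{An elementary proof of selfduality for pseudovarieties\\
  of ordered completely regular semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  This note concerns the classification of finite ordered semigroups
  that are unions of groups. Almeida and Kl\'\i ma proved that a
  pseudovariety of such semigroups is closed under reversal of the
  order as soon as it contains the semilattices. A short proof of
  their theorem is given, starting from the definitions and using only
  words and finite semigroups. It rests on the action of an ordered
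  semigroup on the partially ordered set of its minimal right ideals.
\end{abstract}

\section{Introduction}
\label{s:intro}

Finite semigroups are usually classified in pseudovarieties, which
correspond to varieties of regular languages. Pin~\cite{Pin} extended
this correspondence to classes of languages that need not be closed
under complement, at the price of equipping the semigroups with a
compatible partial order. The pseudovarieties of the unordered theory
reappear in his setting as the \emph{selfdual} ones, those closed
under reversal of the order. For a given class of semigroups, one may
then ask how many pseudovarieties the order really adds.

For groups it adds none, since equality is the only compatible order
on a finite group. For normal bands it adds a few, which were
determined by Emery~\cite{Emery}, and Ku\v ril~\cite{Kuril} showed that
no further ones arise among bands. Groups and bands are both examples
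of completely regular semigroups, that is, unions of groups. This
larger class was treated by Almeida and Kl\'\i ma~\cite{AK}, whose main
theorem reads as follows.

\begin{MyThm}[{\cite[Theorem~1]{AK}}]
  \label{t:main}
  Every pseudovariety of ordered completely regular semigroups that
  contains all finite semilattices is selfdual.
\end{MyThm}

Their proof, which develops an idea of Ku\v ril, is the only earlier
one known to us. It encodes a pseudovariety by a system $\rho$ of
quasiorders on free profinite semigroups, and derives from it two
systems $\rho^0$ and $\rho^1$ by taking suitable prefixes and
suffixes. A description of $\rho$ in terms of its trace and kernel
then allows an induction on the number of variables. For the induction
to proceed, the derived systems must be shown either to be symmetric
or to come again from pseudovarieties. This step uses a local
finiteness theorem of Pastijn and Trotter~\cite{PT}, and the general
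case is reached by taking a directed union.

The purpose of this note is to give a direct proof of
Theorem~\ref{t:main}. We work with a single finite ordered semigroup
and let it act on its minimal right ideals. The resulting semigroup of
isotone mappings contains all constant mappings, and substituting a
constant for a letter erases everything that follows the first
occurrence of that letter. An inequality between two words thus yields
at once an inequality between their prefixes, valid in another finite
ordered semigroup. As a result, we need no derived systems of
relations, no trace and kernel description, no profinite semigroups
and no local finiteness theorem.

Two ideas are retained from~\cite{AK}. One is the induction on the
number of letters, in which a word is cut where its last new letter
appears; this device goes back to Green and Rees~\cite{GR}. The other
is the substitution in Case~2 of the proof of
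Proposition~\ref{p:words}, which is adapted
from~\cite[Lemma~3.6]{AK}. The action on minimal right ideals is
classical for unordered semigroups, being one of the letter mapping
representations (see~\cite[Chapter~4]{RS}). Our contribution is to
order this action and to run the induction through it.

Section~\ref{s:preliminaries} contains the definitions and one
classical lemma, with its proof. Theorem~\ref{t:main} is established
in Section~\ref{s:proof}, and Section~\ref{s:final} comments on the
argument. No result from the literature is used in the proofs.

\section{Preliminaries and notation}
\label{s:preliminaries}

An \emph{ordered semigroup} is a semigroup with a partial order such
that $s\le t$ and $s'\le t'$ imply $ss'\le tt'$. Subsemigroups carry
the induced order and direct products the componentwise order. A
\emph{pseudovariety} is a class $\pv V$ of finite ordered semigroups
closed under subsemigroups, finite direct products, and images under
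surjective isotone homomorphisms. It is \emph{selfdual} if
$(S,\le)\in\pv V$ implies $(S,\ge)\in\pv V$. The only semilattice we
need is $U=\{0,1\}$, with the usual multiplication and ordered by
equality.

We write $X^+$ for the semigroup of nonempty words over a finite
alphabet~$X$. The \emph{content} $\cont(w)$ of a word $w$ is the set
of letters that occur in it. For $u,v\in X^+$, an ordered semigroup
$S$ \emph{satisfies} $u\le v$ if $\varphi(u)\le\varphi(v)$ for every
homomorphism $\varphi:X^+\to S$, and similarly for $u=v$. An
inequality satisfied by $S$ is also satisfied by its subsemigroups and
by its images under isotone homomorphisms.

A finite semigroup $S$ is \emph{completely regular} if it is a union
of groups or, equivalently, if there is $n\ge1$ such that
\begin{equation}
  \label{e:cr}
  s^{n+1}=s\quad\text{for all } s\in S.
\end{equation}
Ideals and right ideals are understood to be nonempty. The following
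lemma is a familiar consequence of Clifford's decomposition
theorem~\cite{Clifford}. We include the standard direct argument.

\begin{Lemma}
  \label{l:content}
  Let $\varphi:X^+\to S$ be a homomorphism onto a finite completely
  regular semigroup. If $\cont(w)=X$, then $\varphi(w)$ belongs to
  every ideal $I$ of~$S$.
\end{Lemma}

\begin{proof}
  By~\eqref{e:cr}, an element belongs to $I$ whenever one of its
  powers does. Suppose that $st\in I$. Then $(ts)^2=t(st)s$ gives
  $ts\in I$, and $(srt)^2=sr(ts)rt$ gives $srt\in I$ for every
  $r\in S$. Hence $\varphi^{-1}(I)$ is closed under inserting letters
  anywhere in a word. Take a word in $\varphi^{-1}(I)$, say of
  length~$m$. Since $\cont(w)=X$, we can obtain $w^m$ from it by
  inserting letters. Thus $\varphi(w)^m\in I$, and so
  $\varphi(w)\in I$.
\end{proof}

\section{Pseudovarieties containing the semilattices}
\label{s:proof}

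For a partially ordered set $(Q,\preceq)$, let $O(Q)$ be the ordered
semigroup of all isotone mappings $Q\to Q$, with the product
$(fg)(R)=f(g(R))$ and the pointwise order. Denote by $\kappa_R$ the
constant mapping with value $R\in Q$. Constant mappings are left
zeros: $\kappa_Rf=\kappa_R$ for all $f\in O(Q)$.

We begin with the action on minimal right ideals. These are compared
by the usual lower, or Hoare, quasiorder on subsets of an ordered set.

\begin{Lemma}
  \label{l:action}
  Let $S$ be a finite ordered semigroup and $Q$ the set of its minimal
  right ideals. For $R,R'\in Q$, write $R\preceq R'$ if for each
  $r\in R$ there is $r'\in R'$ with $r\le r'$. Then:
  \begin{enumerate}[(i)]
  \item the relation $\preceq$ is a partial order on $Q$;
  \item the rule $\lambda(s)(R)=sR$ defines an isotone homomorphism
    $\lambda:S\to O(Q)$, and the union of the members of $Q$ is an
    ideal of $S$;
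  \item if $s\in R\in Q$, then $\lambda(s)=\kappa_R$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  (i) Reflexivity and transitivity are clear. If
  $R\preceq R'\preceq R$, then a maximal element of $R\cup R'$ lies in
  both $R$ and $R'$. So $R\cap R'$ is a right ideal, and $R=R'$ by
  minimality.

  (ii) The set $sR$ is a right ideal. If $I\subseteq sR$ is a right
  ideal, then so is $\{r\in R: sr\in I\}$, which must therefore be all
  of $R$; hence $I=sR$. Thus $sR\in Q$, which also shows that the
  union of the members of $Q$ is an ideal. Finally, $(st)R=s(tR)$, and
  the conditions $s\le t$ and $R\preceq R'$ imply $sR\preceq tR'$.

  (iii) For every $R'\in Q$, the right ideal $sR'$ is contained in
  $R$, so it equals~$R$.
\end{proof}

The next proposition is the heart of the proof.

\begin{Prop}
  \label{p:words}
  Let $u$ and $v$ be nonempty words with the same content $X$. If a
  finite ordered completely regular semigroup $S$ satisfies $u\le v$,
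  then it satisfies $u=v$.
\end{Prop}

\begin{proof}
  We argue by induction on $|X|$, for all $S$ simultaneously. Let
  $\varphi:X^+\to S$ be a homomorphism and put $a=\varphi(u)$ and
  $b=\varphi(v)$. We know that $a\le b$ and must show that $a=b$.
  Replacing $S$ by $\varphi(X^+)$, we may assume that $\varphi$ is
  onto. Fix $n$ as in~\eqref{e:cr}.

  Take $Q$ and $\lambda$ from Lemma~\ref{l:action}, and let
  $T=\lambda(S)$, ordered pointwise. Being an image of $S$ under an
  isotone homomorphism, $T$ satisfies both~\eqref{e:cr} and $u\le v$.
  It contains every constant mapping, by Lemma~\ref{l:action}(iii).
  Put $\psi=\lambda\circ\varphi$. Lemmas~\ref{l:content}
  and~\ref{l:action} show that
  \begin{equation}
    \label{e:constant}
    \text{if $\cont(w)=X$, then there is $R\in Q$ such that
      $\varphi(w)\in R$ and $\psi(w)=\kappa_R$.}
  \end{equation}

  We claim that $\psi(u)=\psi(v)$. Let $x$ be the letter whose first
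  occurrence in $u$ comes last. Cut both words at the first occurrence
  of~$x$:
  $$u=pxu',\qquad v=qxv',\qquad
  \cont(q)\subseteq\cont(p)=X\setminus\{x\},$$
  where $p,q,u',v'$ may be empty.

  \smallskip
  \emph{Case 1: $\cont(q)=\cont(p)$.} We first check that
  $\psi(px)=\psi(qx)$. If $|X|=1$, this holds because $p$ and $q$ are
  empty. Otherwise, give the letters of $X\setminus\{x\}$ arbitrary
  values in $T$, and let $f$ and $g$ be the resulting values of $p$
  and~$q$. Giving $x$ the value $\kappa_R$ turns $u\le v$ into
  $f\kappa_R\le g\kappa_R$, that is, $f(R)\preceq g(R)$. As $R\in Q$
  is arbitrary, we have $f\le g$. Thus $T$ satisfies $p\le q$, and so
  it satisfies $p=q$ by the induction hypothesis. This gives
  $\psi(px)=\psi(qx)$. By~\eqref{e:constant}, this mapping is
  constant, hence a left zero, and therefore
  $\psi(u)=\psi(px)=\psi(qx)=\psi(v)$.

  \smallskip
  \emph{Case 2: some letter $y$ occurs in $p$ but not in $q$.} Of the
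  two letters $x$ and $y$, the first to appear in $u$ is $y$, and the
  first to appear in $v$ is~$x$. Let $t\in T$ and $R,R'\in Q$. Give
  $y$ the value $\kappa_R$, give $x$ the value $\kappa_{R'}$, and give
  all other letters the value~$t^n$. Then $u\le v$ becomes
  $t^{in}\kappa_R\le t^{jn}\kappa_{R'}$ for some $i,j\ge0$, where
  $t^0$ stands for the identity mapping. Multiplying on the left by
  $t$ and using~\eqref{e:cr}, we get $t(R)\preceq t(R')$. Since $R$
  and $R'$ may be interchanged, $t$ is constant.

  Thus all elements of $T$ are left zeros, and every word has the same
  value in $T$ as its first letter. If $z$ and $z'$ are the first
  letters of $u$ and $v$, it follows that $T$ satisfies $z\le z'$.
  Renaming letters, we see that it also satisfies $z'\le z$. Hence
  $\psi(u)=\psi(z)=\psi(z')=\psi(v)$, and the claim is proved.

  \smallskip
  By the claim and~\eqref{e:constant}, the elements $a$ and $b$ lie in
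  the same minimal right ideal, which must be both $aS$ and $bS$. In
  particular $b\in aS$, so that $a^nb=b$. The same argument applies
  after reversing the multiplication of $S$ and the words $u$ and $v$,
  while keeping the order. It gives $a\in Sb$, so that $ab^n=a$. From
  $a\le b$ we now obtain
  $$b=a^nb\le ab^n=a,$$
  whence $a=b$.
\end{proof}

To pass from words to pseudovarieties, we use Birkhoff's construction
of relatively free algebras~\cite{Birkhoff}.

\begin{proof}[Proof of Theorem~\ref{t:main}]
  Let $\pv V$ be a pseudovariety as in the statement, so that
  $U\in\pv V$, and let $(S,\le)\in\pv V$. Choose a finite alphabet $X$
  and a surjective homomorphism $\varphi:X^+\to S$. There are only
  finitely many homomorphisms from $X^+$ to $S$ or to~$U$. Take all of
  them as the components of a single homomorphism
  $$\alpha:X^+\to S^k\times U^\ell.$$
  Its image $F$ belongs to $\pv V$. Projection on the component
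  corresponding to $\varphi$ is a surjective homomorphism
  $\pi:F\to S$ with $\pi\circ\alpha=\varphi$.

  Suppose that $\alpha(u)\le\alpha(v)$. Then $S$ satisfies $u\le v$
  and $U$ satisfies $u=v$. Sending any one letter to $0$ and the
  others to $1$, we deduce that $\cont(u)=\cont(v)$. Hence
  $\varphi(u)=\varphi(v)$ by Proposition~\ref{p:words}. Thus $\pi$
  takes equal values on comparable elements, and so it is isotone as a
  mapping from $F$ onto $(S,\ge)$. Therefore $(S,\ge)\in\pv V$.
\end{proof}

\section{Final remarks}
\label{s:final}

The ordered semigroup $T$ takes the place of the derived system
$\rho^0$ of~\cite{AK}. For the part of that system relating
pseudowords of equal content, one has to verify stability,
transitivity, topological closedness, full invariance and finiteness
of the index \cite[Lemma~3.5]{AK}. No such verification arises here,
because a finite semigroup of isotone mappings is already an object to
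which the induction hypothesis applies. The return from the derived
systems to $\rho$, carried out in \cite[Lemmas~3.1--3.4]{AK}, is
replaced by~\eqref{e:constant} and the inequality $a^nb\le ab^n$.

Proposition~\ref{p:words} fails if either equality of contents or
complete regularity is dropped. The semilattice $\{0,1\}$ ordered by
$0<1$ satisfies $xy\le x$ but not $xy=x$. The semigroup $\{0,s\}$ in
which all products are $0$, ordered by $0<s$, satisfies $x^2\le x$ but
not $x^2=x$.

\end{document}
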